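\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Optimal spectral branching in quantum junctions of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a singular vertex of any degree can send $m$ given wave numbers from one input line into $m$ different output lines. The attainable transmission probabilities are characterized exactly. For two outputs we construct the optimal filter at every ratio of wave numbers. It is a Y-junction, and its efficiency tends to $27/32$. For $m$ outputs, the best sum $C_m$ of the transmission probabilities obeys $\sqrt{C_m}=\frac2\pi(\ln m+\gamma+\ln\frac4\pi)+o(1)$. A filter without crosstalk needs degree $2m$ and has sum at most $1$, and both bounds are sharp.
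\end{abstract}

\noindent Keywords: quantum graph, singular vertex, spectral branching filter, optimal design

\section{Introduction}

A singular vertex of degree $n$ joins $n$ half-lines at one point, and its self-adjoint couplings are parametrized by the group $U(n)$ \cite{KS99,Ha00}. Cheon, Exner and Turek \cite{CET09} sorted the couplings of the Y-junction, $n=3$, by the high-pass ($\delta$-like) or low-pass ($\delta'$-like) character of each pair of lines. They found that the pairs can be tuned individually, and so obtained a spectral branching filter, which directs slow and fast particles into different lines. They later extended the construction to three blocks of lines \cite{CET10a}. Subsequent work treated energy-independent scattering \cite{CET11}, the constraints at a single energy \cite{Ar11}, and filters that rely on external potentials or on an inner graph \cite{TC12,TC13,Tu16,CGN15}. To our knowledge it has remained unknown how far the tuning of a single vertex can go, even for $n=3$.

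In this article we answer this question for all $n$. A particle enters through line $0$ with one of the wave numbers $0<k_1<\dots<k_m$, and should leave through line $j$ if its wave number is $k_j$. It does so with probability
\begin{equation}
p_j=|\cT_{j0}(k_j)|^2 ,\qquad j=1,\dots,m .
\end{equation}
Any number of auxiliary lines is allowed, so that $n\ge m+1$. We write $C(k_1,\dots,k_m)$ for the maximum of $\sum_jp_j$ over all vertices, and $C_m$ for its supremum over the wave numbers. The supremum of $\min_jp_j$ over vertices and wave numbers is denoted by $\eta_m$.

We give a necessary and sufficient condition for scattering data at several wave numbers to come from one vertex, and deduce from it the exact set of attainable $(p_1,\dots,p_m)$. We then solve the case $m=2$ explicitly, and identify $C_m$ with an extremal quantity of a vibrating string. This yields the asymptotics of $C_m$ and $\eta_m$, and determines $\sqrt{C(k_1,\dots,k_m)}$ up to an absolute constant. Finally, we find the exact cost of eliminating crosstalk.

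Some of our tools are borrowed. Building a unitary matrix from two equal Gram matrices is the standard device of Nevanlinna--Pick interpolation. Our choice of output lines is the weighted square-root measurement of quantum detection theory \cite{He76,EF01}. The leading growth $\frac1\pi\ln m$ that appears in the string problem is known from the norm of triangular truncation \cite{ACN92,Ma93}.

\section{Reduction of scattering data}

Let $\Psi$ and $\Psi'$ be the vectors of the boundary values $\varphi_j$ and the outgoing derivatives $\varphi_j'$, $j=0,\dots,n-1$. We denote the standard basis of $\mathbb C^n$ by $e_0,\dots,e_{n-1}$, and take inner products antilinear in the first argument. The self-adjoint couplings $A\Psi+B\Psi'=0$ are exactly those that can be written as \cite{KS99,Ha00}
\begin{equation}\label{bc}
U(\Psi+\ii\Psi')=\Psi-\ii\Psi',\qquad U\in U(n).
\end{equation}
The scattering matrix $\cS(k)=-(A+\ii kB)^{-1}(A-\ii kB)$ has diagonal entries $\cR_j(k)$ and off-diagonal entries $\cT_{ij}(k)$, and depends continuously on $U$. In an orthonormal eigenbasis $v_a$ of $U$, the condition (\ref{bc}) reads $\ip{v_a}{\Psi'}=\lambda_a\ip{v_a}{\Psi}$ with $\lambda_a\in\mathbb R\cup\{\infty\}$, where $\infty$ stands for $\ip{v_a}{\Psi}=0$. The basis and the $\lambda_a$ can be chosen freely, and
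\begin{equation}\label{spec}
\cS(k)=\sum_a b_{\lambda_a}(k)\,v_av_a^\dagger,\qquad
b_\lambda(k)=\frac{k-\ii\lambda}{k+\ii\lambda},\qquad b_\infty=-1 .
\end{equation}

We first ask which processes can be prescribed simultaneously. Put
\[
\tau_{ij}=\frac{k_j-k_i}{k_j+k_i}.
\]

\begin{theorem}\label{t:real}
Let $k_j>0$ and $g_j,u_j\in\mathbb C^n$ be given for $j=1,\dots,m$. A vertex of degree $n$ with $\cS(k_j)g_j=u_j$ for all $j$ exists if and only if
\begin{equation}\label{green}
\ip{u_i}{u_j}-\ip{g_i}{g_j}=\tau_{ij}\bigl(\ip{u_i}{g_j}-\ip{g_i}{u_j}\bigr)\qquad\text{for all }i,j .
\end{equation}
\end{theorem}

\begin{proof}
The relation $\cS(k_j)g_j=u_j$ says that $\Psi_j=u_j+g_j$ and $\Psi'_j=\ii k_j(u_j-g_j)$ satisfy (\ref{bc}). A unitary $U$ doing this for all $j$ exists if and only if the families $\Psi_j+\ii\Psi_j'$ and $\Psi_j-\ii\Psi'_j$ have the same Gram matrix. This means $\ip{\Psi_i}{\Psi'_j}=\ip{\Psi'_i}{\Psi_j}$, which expands to (\ref{green}).
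\end{proof}

For the branching filter we have $g_j=e_0$ and $u_j=R_je_0+t_j$. Here $R_j=\cR_0(k_j)$, and the transmitted wave $t_j$ is orthogonal to $e_0$. Condition (\ref{green}) becomes
\begin{equation}\label{gram}
\ip{t_i}{t_j}=G(R)_{ij},\qquad G(R)_{ij}:=1-R_i^*R_j+\tau_{ij}(R_i^*-R_j).
\end{equation}
Thus the reflection amplitudes fix all overlaps of the transmitted waves, and there is no other constraint. In particular, a vertex that is reflectionless at two wave numbers transmits both in the same way.

Write $R=r+\ii y$ with $r,y\in\mathbb R^m$. For $r'\in\mathbb R^m$ and $0\le\theta\le1$ one checks that
\begin{align}
G(r)&=\tfrac12\bigl(G(R)+G(R)^T\bigr)+yy^T,\label{id1}\\
G((1-\theta)r+\theta r')&=(1-\theta)G(r)+\theta G(r')+\theta(1-\theta)(r-r')(r-r')^T.\label{id2}
\end{align}
Hence the set $\cF=\{r\in\mathbb R^m:G(r)\ge0\}\subset[-1,1]^m$ is compact and convex, and it contains $\re R$ for every vertex. For weights $w_j\ge0$ put $W=\diag(w_j)$ and
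\begin{equation}\label{Phi}
\Phi(w)=\max_{r\in\cF}\ \tr\,(WG(r)W)^{1/2}.
\end{equation}
The function $X\mapsto\tr X^{1/2}$ is concave and strictly increasing on positive semidefinite matrices. By (\ref{id2}), therefore, (\ref{Phi}) is a concave maximization in $m$ real variables. It solves the design problem.

\begin{theorem}\label{t:region}
For given $k_1<\dots<k_m$ and $q_1,\dots,q_m\ge0$, the following are equivalent.
\begin{itemize}
\item[(i)] A vertex of some degree has $p_j\ge q_j$ for all $j$.
\item[(ii)] A vertex of degree $m+1$ has $p_j\ge q_j$ for all $j$.
\item[(iii)] $\sum_jw_j\sqrt{q_j}\le\Phi(w)$ for all $w\ge0$.
\end{itemize}
Moreover, $\Phi(w)$ is the maximum of $\sum_jw_j\sqrt{p_j}$, so that
$\sqrt{C(k_1,\dots,k_m)}=\max_{\|w\|=1}\Phi(w)$.
\end{theorem}

\begin{proof}
Let $T$ be the matrix with columns $t_j$. Let $V$ be the contraction with rows $e_1^\dagger,\dots,e_m^\dagger$, multiplied by phases so that $(VT)_{jj}=\sqrt{p_j}$. With $\|\cdot\|_1$ the trace norm,
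\begin{equation}\label{chain}
\sum_jw_j\sqrt{p_j}=\tr VTW\le\|TW\|_1=\tr\,(WG(R)W)^{1/2}\le\tr\,(WG(r)W)^{1/2}\le\Phi(w).
\end{equation}
The second inequality follows from (\ref{id1}) and concavity, since transposition preserves the spectrum. This proves (i)$\Rightarrow$(iii).

Now take a maximizer $r$ in (\ref{Phi}), and a polar decomposition $G(r)^{1/2}W=OX$ with $O$ orthogonal and $X=(WG(r)W)^{1/2}$. The columns of $O^TG(r)^{1/2}$, placed on the lines $1,\dots,m$, satisfy (\ref{gram}) with $R=r$. By Theorem \ref{t:real} they come from a vertex of degree $m+1$, and this vertex gives equality throughout (\ref{chain}).

If all $w_j>0$, equality in (\ref{chain}) determines the $p_j$. Indeed, strict monotonicity in (\ref{id1}) forces $y=0$, and in (\ref{id2}) it shows that the maximizer $r$ is unique. Equality in the first step of (\ref{chain}) then forces $VTW=X$, that is, $w_j\sqrt{p_j}=X_{jj}$.

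Assume (iii). Let $K$ be the compact set of the vectors $(\sqrt{p_j})$ produced by vertices of degree $m+1$. For $\kappa>0$, let $z$ minimize $\sum_j\exp(\kappa d_j)$, where $d_j=\sqrt{q_j}-z_j$, over the convex hull of $K$. Then $z$ also maximizes over this hull the linear functional with the positive weights $w_j=\exp(\kappa d_j)$. By the uniqueness just shown, $z\in K$ and $\sum_jw_jz_j=\Phi(w)$. So (iii) gives $\sum_jd_je^{\kappa d_j}\le0$. Every term of this sum is at least $-1/\kappa$, and hence $d_j\le m/\kappa$ for all $j$. Letting $\kappa\to\infty$, we obtain (ii) by compactness. The implication (ii)$\Rightarrow$(i) is trivial.
\end{proof}

Nothing is gained if each output is a block of lines, as in \cite{CET10a}. A unitary change of basis within the $j$-th block concentrates the part of $t_j$ in that block on a single line, and preserves (\ref{gram}).

\section{Branching filters and boundary conditions: $n=3$ case}

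We begin with two outputs, and write $\tau=\tau_{12}\in(0,1)$.

\subsection{Finite ratio of wave numbers}

\begin{theorem}\label{t:Y}
A vertex of any degree satisfies $\frac12(p_1+p_2)\le\eta(\tau)$, where
\begin{equation}\label{eta}
\eta(\tau)=\frac{2(1-y)^3}{2-5y+4y^2},\qquad
\tau^2=\frac{(1-2y)^2}{y(2-5y+4y^2)},\qquad \frac14<y<\frac12 .
\end{equation}
There is a Y-junction with $p_1=p_2=\eta(\tau)$. The function $\eta$ increases from $1/2$ to $27/32$, so that $\eta_2=27/32$ and $C_2=27/16$.
\end{theorem}

\begin{proof}
Write $R_1=\beta-\alpha$, $R_2=\beta+\alpha$ and $\rho=\re\alpha$. For $t_\pm=\frac12(t_1\pm t_2)$, (\ref{gram}) gives
\begin{equation}\label{tpm}
\|t_+\|^2=1-\tau\rho-|\beta|^2\le1-\tau\rho,\qquad
\|t_-\|^2=\tau\rho-|\alpha|^2\le\rho(\tau-\rho).
\end{equation}
In particular $0\le\rho\le\tau$. The two amplitudes are $\ip{e_1}{t_++t_-}$ and $\ip{e_2}{t_+-t_-}$. The triangle inequality in $\mathbb C^2$ therefore yields
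\[
\sqrt{p_1+p_2}\le\|t_+\|+\|t_-\|\le f(\rho):=\sqrt{1-\tau\rho}+\sqrt{\rho(\tau-\rho)} .
\]
Conversely, the data
\begin{equation}\label{Ydata}
u_1=\begin{pmatrix}-\rho\\ c_+\\ c_-\end{pmatrix},\quad
u_2=\begin{pmatrix}\rho\\ c_-\\ c_+\end{pmatrix},\quad
c_\pm=\frac{\sqrt{1-\tau\rho}\pm\sqrt{\rho(\tau-\rho)}}{\sqrt2}
\end{equation}
satisfy (\ref{gram}), and give $p_1=p_2=f(\rho)^2/2$.

The function $f$ is strictly concave and has an interior maximum. With $\rho=\tau y$, the equation $f'=0$ reads $\tau\sqrt{y(1-y)}=(1-2y)\sqrt{1-\tau^2y}$. This is the stated relation between $\tau$ and $y<1/2$, and it gives $f^2/2=2(1-y)^2(1-\tau^2y)$, which is (\ref{eta}). The condition $\tau<1$ is equivalent to $(1-y)^2(4y-1)>0$. At fixed $\rho>0$ the function $f$ increases with $\tau$, because $1-\tau\rho>\rho(\tau-\rho)$. The limiting values correspond to $y=1/2$ and $y=1/4$.
\end{proof}

The optimal boundary condition follows from (\ref{Ydata}) as in the proof of Theorem \ref{t:real}. For example, $y=1/3$ gives the efficiency $16/21$ at $k_2/k_1=(5+\sqrt{21})/2\approx4.79$.

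\subsection{Widely separated wave numbers}

The limiting value is reached by the real boundary conditions
\begin{gather}
\sqrt6\,\varphi_0'+3\varphi_1'+\varphi_2'=0,\qquad
\sqrt6\,\varphi_0-\varphi_1-3\varphi_2=0,\nonumber\\
2\varphi_0'-\sqrt6\,\varphi_1'+\sqrt6\,\varphi_2'
=\lambda\,(2\varphi_0-\sqrt6\,\varphi_1+\sqrt6\,\varphi_2),\label{opt}
\end{gather}
with any $\lambda>0$. They belong to the class $\mathrm{rank}(A)=\mathrm{rank}(B)=2$. The three coefficient vectors are orthogonal and have length $4$. By (\ref{spec}), the probabilities of leaving through the lines $0,1,2$ tend to
\[
\Bigl(\frac{2}{32},\frac{27}{32},\frac{3}{32}\Bigr)\quad(k\to0),\qquad
\Bigl(\frac{2}{32},\frac{3}{32},\frac{27}{32}\Bigr)\quad(k\to\infty).
\]
For comparison, the $\delta$--$\delta$--$\delta'$ junction of \cite[Fig.~4]{CET09}, fed through its line $1$, has $p_1=1$ and $p_2=1/2$ in the same limits.

\section{Branching filters and boundary conditions: general $n$}

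\subsection{Reduction to a string}

Cut the unit interval into gaps $\ell_0,\dots,\ell_m\ge0$ with $\sum_a\ell_a=1$, and put
\[
x_j=\ell_0+\dots+\ell_{j-1},\qquad \Gamma_{ij}=\Gamma_{ji}=x_i(1-x_j)\quad(1\le i\le j\le m).
\]
The matrix $\Gamma$ is the Green matrix of a string with fixed ends. If all the gaps are positive, then
\begin{equation}\label{inv}
y^T\Gamma^{-1}y=\sum_{a=0}^m\frac{(y_{a+1}-y_a)^2}{\ell_a},\qquad y_0=y_{m+1}=0 .
\end{equation}
When beads of masses $\mu_j=w_j^2$ are placed at the points $x_j$, the eigenvalues of $W\Gamma W$ are the inverse squares of the frequencies $\omega_1,\dots,\omega_m$ of the string.

\begin{theorem}\label{t:string}
The supremum of $\Phi(w)$ over the wave numbers is $2\max_\ell\tr\,(W\Gamma W)^{1/2}$. It is approached by real couplings of degree $m+1$ as all the ratios $k_{j+1}/k_j$ tend to infinity. Consequently
\begin{equation}\label{Cm}
\sqrt{C_m}=2\max\sum_{\nu=1}^m\frac1{\omega_\nu},
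\end{equation}
where the maximum is taken over strings with $m$ beads, unit length and unit mass.
\end{theorem}

\begin{proof}
Let $r\in\cF$ and $i<j$. The inequality $G_{ii}+G_{jj}-2G_{ij}\ge0$ reads $(r_j-r_i)^2\le2\tau_{ij}(r_j-r_i)$, so that $r_i\le r_j$. We may thus define a string by $x_j=(1+r_j)/2$. The matrices $G(r)$ and $4\Gamma$ have the same diagonal, and
\begin{equation}\label{diff}
G(r)_{ij}-4\Gamma_{ij}=(1-\tau_{ij})(r_j-r_i)\ge0\qquad(i<j).
\end{equation}
We claim that $Y=WG(r)W$ and $X=4W\Gamma W$ satisfy $\tr Y^{1/2}\le\tr X^{1/2}$.

By continuity we may assume that all weights and all gaps are positive. For the gaps, we move $r$ slightly toward the point with the coordinates $(k_j^2-1)/(k_j^2+1)$. This point lies in $\cF$, since it is $\re R$ for a decoupled line with $\varphi_0'=\varphi_0$.

By (\ref{inv}), $X^{-1}$ has nonpositive off-diagonal entries. Hence $X^{-1}=c(I-Z)$, where $c=\|X^{-1}\|$, $\|Z\|<1$, and $Z$ has nonnegative entries. All the Taylor coefficients of $\sqrt{1-z}$ after the constant one are negative. So $X^{-1/2}$ also has nonpositive off-diagonal entries. Expanding the squared Hilbert--Schmidt norm of $X^{1/4}-X^{-1/4}Y^{1/2}$, we get
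\[
\tr Y^{1/2}\le\tr X^{1/2}+\tfrac12\tr X^{-1/2}(Y-X).
\]
The last term is nonpositive by (\ref{diff}). This proves the claim, and with it the upper bound.

Conversely, let the gaps be given. Choose an orthonormal basis $v_0,\dots,v_m$ of $\mathbb R^{m+1}$ with $\ip{v_a}{e_0}=\sqrt{\ell_a}$, and set
\begin{equation}\label{design}
\lambda_0=0,\qquad\lambda_a=\sqrt{k_ak_{a+1}}\quad(0<a<m),\qquad\lambda_m=\infty .
\end{equation}
As the ratios grow, (\ref{spec}) gives $\cS(k_j)\to2P_j-I$ with $P_j=\sum_{a<j}v_av_a^T$. Therefore $t_j\to\hat t_j=2(P_je_0-x_je_0)$, and these vectors have the Gram matrix $4\Gamma$. By rotating the basis about $e_0$, with reflections allowed, we can make the $\hat t_j$ equal to any real vectors on the lines $1,\dots,m$ with this Gram matrix. The polar decomposition used in Theorem \ref{t:region} then gives $\sum_jw_j\ip{e_j}{\hat t_j}=2\tr\,(W\Gamma W)^{1/2}$.
\end{proof}

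The junction (\ref{opt}) is this design for the gaps $(\frac38,\frac14,\frac38)$ and equal masses.

\subsection{Many outputs}

\begin{theorem}\label{t:asym}
Let $\gamma$ be Euler's constant. As $m\to\infty$,
\begin{equation}\label{asym}
\sqrt{C_m}=\frac2\pi\Bigl(\ln m+\gamma+\ln\frac4\pi\Bigr)+o(1),\qquad
\eta_m=\Bigl(\frac4{\pi^2}+o(1)\Bigr)\frac{(\ln m)^2}{m}.
\end{equation}
For every $m$ we have $\sqrt{C_m}\le\frac2\pi\bigl(\arsinh(m+\frac12)+\frac23\bigr)$.
\end{theorem}

\begin{proof}
\emph{Lower bound for $C_m$.} For $L$ equal gaps, (\ref{inv}) shows that $\Gamma$ has the eigenvalues $(4L\sin^2\frac{\pi\nu}{2L})^{-1}$ and the eigenvectors $(\sqrt{2/L}\,\sin\frac{\pi\nu j}{L})_j$, $\nu=1,\dots,L-1$. With $L=m+1$ and equal masses we obtain
\begin{equation}\label{low}
\sqrt{C_m}\ge\frac1{\sqrt{m(m+1)}}\sum_{\nu=1}^m\frac1{\sin\frac{\pi\nu}{2m+2}}
=\frac2\pi\Bigl(\ln m+\gamma+\ln\frac4\pi\Bigr)+o(1).
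\end{equation}
Here we have split off the harmonic sum and used $\int_0^{\pi/2}(\frac1{\sin\theta}-\frac1\theta)\,d\theta=\ln\frac4\pi$.

\emph{A bound for every string.} Put $D(\xi)=\det(I+\xi^2W\Gamma W)$. Since $\int_0^\infty\ln(1+a^2\xi^2)\,\xi^{-2}d\xi=\pi a$ for $a\ge0$, we have
\[
2\sum_\nu\frac1{\omega_\nu}=\frac2\pi J,\qquad J:=\int_0^\infty\ln D(\xi)\,\frac{d\xi}{\xi^2}.
\]
Also $0\le\ln D(\xi)\le\xi^2\tr W\Gamma W\le\xi^2/4$. Expansion in principal minors gives
\begin{equation}\label{minors}
D(\xi)=\sum_{h\ge0}\xi^{2h}\sum_{j_1<\dots<j_h}\mu_{j_1}\cdots\mu_{j_h}\;x_{j_1}(x_{j_2}-x_{j_1})\cdots(1-x_{j_h}).
\end{equation}
Hence $\xi D(\xi)$ is the upper right entry of the transfer matrix
\begin{equation}\label{transfer}
E(\xi\ell_m)E(\xi\mu_m)^T\cdots E(\xi\ell_1)E(\xi\mu_1)^TE(\xi\ell_0),\qquad
E(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}.
\end{equation}
For $s\ge0$ we have $\|E(s)\|=\exp\arsinh(s/2)$. There are $M=2m+1$ factors, and their arguments add up to $2\xi$. Concavity of $\arsinh$ thus gives $\ln(\xi D)\le M\arsinh(\xi/M)$. Integrating by parts, we find for every $\Lambda>0$
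\begin{equation}\label{tail}
\int_\Lambda^\infty\ln D\,\frac{d\xi}{\xi^2}\le1+\arsinh\frac M\Lambda-\frac{1+\ln\Lambda}{\Lambda}.
\end{equation}
The choice $\Lambda=2$ yields $J\le\arsinh(m+\frac12)+1-\frac12\ln2$, which proves the last claim of the theorem.

\emph{Optimal strings become uniform.} Let $\sigma_m=\sum_j\mu_j\delta_{x_j}$ be the mass distribution of an optimal string, and let $\sigma$ be a weak limit of a subsequence. Suppose that $y=\sigma([0,x])\ne x$ at some $x\in(0,1)$ with $\sigma(\{x\})=0$. We can choose $z$ close to $1$ so that
\[
4\epsilon:=(z-1)(y/z-x)>0 .
\]
Split the product (\ref{transfer}) at the point $x$, using $E(s+s')=E(s)E(s')$. Conjugate the part belonging to $[0,x]$ by $\diag(z^{1/2},z^{-1/2})$. This turns $E(s)$ into $E(zs)$ and $E(s)^T$ into $E(s/z)^T$. With $y_m=\sigma_m([0,x])$ and $\|E(s)\|\le e^{s/2}$, we get
\[
\ln(\xi D)\le|\ln z|+\frac\xi2\Bigl(zx+\frac{y_m}z+2-x-y_m\Bigr)\le|\ln z|+(1-\epsilon)\xi
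\]
for large $m$ in the subsequence. We use this on $1\le\xi\le M$, the bound $\xi^2/4$ on $\xi\le1$, and (\ref{tail}) with $\Lambda=M$. The result is $J\le(1-\epsilon)\ln m+O(1)$, which contradicts (\ref{low}). So $\sigma_m$ tends weakly to the Lebesgue measure.

\emph{Upper bound for $C_m$.} The coefficient of $\xi^{2h}$ in (\ref{minors}) is the integral of a continuous function against $\sigma_m^{\otimes h}$, so it tends to $1/(2h+1)!$. It is at most $4^{-h}/h!$ by Hadamard's inequality. Thus $D(\xi)\to\sinh\xi/\xi$. Dominated convergence on $[0,\Lambda]$ and (\ref{tail}) give
\begin{equation}\label{limsup}
\limsup_{m\to\infty}\,(J-\ln m)\le\int_0^\Lambda\ln\frac{\sinh\xi}{\xi}\,\frac{d\xi}{\xi^2}+1+\ln\frac4\Lambda-\frac{1+\ln\Lambda}\Lambda .
\end{equation}
Put $g(s)=\frac2\pi\arctan(1/s)$. By the product formula for $\sinh$, the integral equals
\[
\sum_{\nu\ge1}\frac{g(\pi\nu/\Lambda)}{\nu}-\frac1\Lambda\ln\frac{\sinh\Lambda}\Lambda
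=\ln\frac\Lambda\pi+\gamma-1+o(1)\qquad(\Lambda\to\infty).
\]
To see the last equality, subtract $\sum_{\nu\le\Lambda/\pi}1/\nu$ from the series. What remains is a Riemann sum for $\int_0^1(g-1)\frac{ds}s+\int_1^\infty g\frac{ds}s$, and this vanishes because $g(s)+g(1/s)=1$. So the right-hand side of (\ref{limsup}) tends to $\gamma+\ln\frac4\pi$, in agreement with (\ref{low}).

\emph{The worst channel.} Clearly $\eta_m\le C_m/m$. For the converse, take the design (\ref{design}) with $L=m+2h-1$ equal gaps, where $h=\lceil m/\ln m\rceil$, and let the $\hat t_j$ be the columns of $2\Gamma^{1/2}$. With $\theta=\pi j/L$, the limiting amplitudes are
\[
2(\Gamma^{1/2})_{jj}=\frac2{L^{3/2}}\sum_{\nu=1}^{L-1}\frac{\sin^2\nu\theta}{\sin\frac{\pi\nu}{2L}}
\ge\frac2{\pi\sqrt L}\sum_{\nu=1}^{L-1}\frac{1-\cos2\nu\theta}{\nu}
\ge\frac{2}{\pi\sqrt L}\bigl(\ln(L\sin\theta)-O(1)\bigr).
\]
In the last step we bound the cosines by $1$ for $\nu\le1/\sin\theta$, and use Abel summation for the others. We keep the $m$ channels $h\le j\le L-h$, on which $\sin\theta\ge2h/L$, and regard the other lines as auxiliary. This gives $\sqrt{m\eta_m}\ge\frac2\pi(\ln m-\ln\ln m)-O(1)$. By Theorem \ref{t:region}, the auxiliary lines can be removed without loss.
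\end{proof}

\subsection{Prescribed wave numbers}

We call the intervals $[2^s,2^{s+1})$, $s\in\mathbb Z$, octaves. Up to an absolute constant in $\sqrt C$, only the number of occupied octaves matters.

\begin{theorem}\label{t:oct}
If $k_1,\dots,k_m$ occupy exactly $N$ octaves, then
\[
\sqrt{C_N}-3\le\sqrt{C(k_1,\dots,k_m)}\le\sqrt{C_N}+1 .
\]
In particular, $\sqrt{C(k_1,\dots,k_m)}=\frac2\pi\ln N+O(1)$, uniformly in $m$ and in the wave numbers.
\end{theorem}

\begin{proof}
Let $\hat k_j$ be the geometric centre of the octave of $k_j$, so that $|\ln(k_j/\hat k_j)|\le\frac12\ln2$. For $\lambda\ne0,\infty$ we have $|\partial_sb_\lambda(e^s)|=1/\cosh(s-\ln|\lambda|)$, and the square of this function has integral $2$. By the Cauchy--Schwarz inequality and (\ref{spec}), every vertex satisfies
\[
\sum_{j=1}^m|\cT_{j0}(k_j)-\cT_{j0}(\hat k_j)|^2
\le\frac{\ln2}2\int_{-\infty}^\infty\|\partial_s\cS(e^s)e_0\|^2ds\le\ln2 .
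\]
Grouping the outputs of each octave into a block shows that $\sum_j|\cT_{j0}(\hat k_j)|^2\le C_N$. The triangle inequality now gives the upper bound.

For the lower bound we keep one wave number from each occupied octave and decouple the other outputs, so that we may assume $m=N$. Use the design (\ref{design}) for an optimal string. Then $\sum_j\ip{e_j}{\hat t_j}^2\ge C_N$, and
\[
\sum_j|\cT_{j0}(k_j)-\ip{e_j}{\hat t_j}|^2\le\sum_j\|(\cS(k_j)-2P_j+I)e_0\|^2
=\sum_a\ell_a\sum_j|b_{\lambda_a}(k_j)-\sgn(k_j-\lambda_a)|^2 .
\]
The terms with $a=0$ and $a=N$ vanish. For the others, the squared modulus equals $4/(1+Q^2)$ with $Q=\max(k_j/\lambda_a,\lambda_a/k_j)$. At most one $k_j$ lies in the octave of $\lambda_a$. In the $(d+1)$-th octave above or below it we have $Q\ge2^d$. The inner sum is therefore at most $2+8\sum_{d\ge0}(1+4^d)^{-1}<9$.
\end{proof}

Since $N\le\log_2(k_m/k_1)+2$, the total transmission in a band of ratio $K$ is at most $(\frac2\pi\ln\ln K+O(1))^2$ as $K\to\infty$, however many lines are used. One wave number in each octave attains this bound.

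\subsection{Filters without crosstalk}

We say that a filter has no crosstalk if $\cT_{i0}(k_j)=0$ for all $i\ne j$ in $\{1,\dots,m\}$. The particle may then be reflected or lost to an auxiliary line, but it never takes a wrong output.

\begin{theorem}\label{t:cross}
A filter without crosstalk has $\sum_jp_j\le1$. If all the $p_j$ are positive, its degree is at least $2m$. Conversely, let $q_j>0$ and $\sum_jq_j<1$. Whenever all the ratios $k_{j+1}/k_j$ are large enough, there is a filter of degree $2m$ without crosstalk that has $p_j\ge q_j$ for all $j$.
\end{theorem}

\begin{proof}
Let $m'$ be the odd one of the numbers $m$ and $m+1$, and put $u_{m+1}=e_0$ if needed. The vector $u=\sum_{j=1}^{m'}(-1)^{j-1}u_j$ has the component $\pm\cT_{j0}(k_j)$ on line $j$, for $1\le j\le m$. So $\sum_jp_j\le\|u\|^2$.

We have $b_\lambda(k_j)=e^{\mp\ii\theta_j}$ with $\theta_j=2\arctan(|\lambda|/k_j)$, where the sign depends only on $\lambda$. We put $\theta_{m+1}=0$. By (\ref{spec}), it suffices to prove the familiar fact that
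\[
\Bigl|\sum_{j=1}^{m'}(-1)^{j-1}e^{\ii\theta_j}\Bigr|\le1\qquad\text{for }\pi\ge\theta_1\ge\dots\ge\theta_{m'}\ge0 .
\]
Since $m'$ is odd, the sum equals $\frac\ii2\int_0^\pi\chi(\theta)e^{\ii\theta}d\theta$ with $\chi(\theta)=(-1)^{\#\{j:\theta_j<\theta\}}$. Its modulus is at most $\max_\phi\frac12\int_0^\pi|\cos(\theta-\phi)|\,d\theta=1$.

Next suppose that all $p_j>0$ and $n\le2m-1$, so that there are at most $m-2$ auxiliary lines. Take $\Psi_j,\Psi_j'$ as in the proof of Theorem \ref{t:real}. We can find coefficients $c_j$, not all zero, such that $\Psi=\sum_jc_j\Psi_j$ vanishes on line $0$ and on all the auxiliary lines. With $\Psi'=\sum_jc_j\Psi'_j$, we then have $\im\ip\Psi{\Psi'}=\sum_jk_j|c_j|^2p_j>0$. This contradicts (\ref{bc}), which implies $\im\ip\Psi{\Psi'}=0$.

For the converse, put $\hat q_j=q_j/\sum_iq_i$ and $\hat q_0=\hat q_{m+1}=0$, and choose the gaps $\ell_a=(\hat q_a+\hat q_{a+1})/2$. The Cauchy--Schwarz inequality in (\ref{inv}) gives $y^T\Gamma^{-1}y\le4\sum_jy_j^2/\hat q_j$. Hence $4\Gamma\ge\diag(\hat q_j)>\diag(q_j)$. Put $r_j=2x_j-1$. By (\ref{diff}), $G(r)>\diag(q_j)$ once the ratios are large enough. Choose $c>1$ so that $G(r)-c\diag(q_j)$ is positive semidefinite and singular. It is then the Gram matrix of vectors $t'_j$ supported on $m-1$ auxiliary lines. The vectors $t_j=\sqrt{cq_j}\,e_j+t'_j$ satisfy (\ref{gram}) with $R=r$, and Theorem \ref{t:real} supplies the vertex.
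\end{proof}

Thus every Y-junction that feeds both of its outputs has crosstalk, and the smallest two-way filter without it is an X-junction, $n=4$. Here the optimum can be found at every ratio of wave numbers. In the absence of crosstalk, (\ref{tpm}) gives
\[
p_1+p_2\le4\|t_-\|^2\le4\rho(\tau-\rho)\le\tau^2 .
\]
Equality holds for $R_2=-R_1=\tau/2$ and $t_j=\frac\tau{\sqrt2}e_j+\sqrt{1-3\tau^2/4}\;e_3$, which satisfy (\ref{gram}).

\section{Conclusion}

The tunability of a singular vertex is governed by the single identity (\ref{green}). For a branching filter it ties the separation of the transmitted waves to the reflection, and it determines the attainable probabilities for all degrees and all wave numbers. The best two-way filter is a Y-junction, with limiting efficiency $27/32$. With $m$ outputs the best efficiency is asymptotic to $4(\ln m)^2/(\pi^2m)$, and degree $m+1$ suffices. Forbidding crosstalk lowers the best efficiency to $1/m$ and raises the required degree to $2m$.

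These bounds concern energy-independent couplings between free half-lines. They do not apply to devices with external potentials or an inner graph \cite{TC12,TC13,Tu16,CGN15}, and they show what such a device has to exceed for its extra structure to be of use. The optimal vertices themselves can be approximated by networks with $\delta$ couplings and vector potentials, using the construction of \cite{CET10b}. For $m\ge3$ we have no closed expression for the finite-dimensional maximum (\ref{Cm}). The optimal simultaneous routing from several input lines, to which Theorem \ref{t:real} also applies, remains to be worked out.

\end{document}
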